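\documentclass{amsart}

\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CS}{\mathcal{CS}}
\newcommand{\Alb}{\mathrm{Alb}}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\CC}{\mathbf C}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title[A three-point criterion for the Albanese map]
{A Three-Point Criterion for the Albanese Map\\
of the Cartwright--Steger Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Szab\'o gave three polynomials of degree $13$ that represent the Albanese
map of the Cartwright--Steger surface onto the curve $Y^2Z=X^3-3888Z^3$.
We show by a short geometric argument that his theorem, in full, is
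equivalent to a condition on the Taylor expansions of the polynomials,
through order $156$, at three rational points.  One exact substitution
thus replaces the Gr\"obner basis, the coefficient bound and the $68$
modular reductions of the original proof.  The equivalence is proved
completely.  The substitution needs a computer, and it has not been run for
this paper.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

While classifying fake projective planes, Cartwright and Steger \cite{CS}
found a smooth compact ball quotient $\CS$ with Euler number $3$ and
irregularity $1$.  By a theorem of Cartwright, Koziarz and Yeung
\cite{CKY}, its Albanese map is a fibration of genus $19$ over an elliptic
curve.  Borisov and Yeung \cite{BY} wrote down equations over $\QQ$ for the
bicanonical model $\CS\subset\PP^9$, in coordinates $U_0,\ldots,U_9$ that
diagonalize an automorphism $\sigma$ of order three.  Rito \cite{Rito} used
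them to compute the invariant fibers over a finite field, and Szab\'o
\cite{Sz} then found a formula over $\QQ$ for the map itself.  For later
work on the topology of the fibration see \cite{AY1,AY2,SS}.  I know of no
proof of the formula other than the one in \cite{Sz}.

\subsection{Main result}

Put $\zeta=e^{2\pi i/3}$ and
\[
 E:\ Y^2Z=X^3-3888Z^3,\qquad O=[0:1:0],\qquad
 \sigma_E[X:Y:Z]=[\zeta^2X:Y:Z].
\]
Both $\sigma$ and $\sigma_E$ are diagonal with entries in $\QQ(\zeta)$.
The files accompanying \cite{Sz} list three integral forms
$X_{13},Y_{13},Z_{13}$ of degree $13$.  Their characters under $\sigma$
(Section~\ref{sec:coordinates}) are $2,0,0$.

\begin{theorem}[Szab\'o]\label{thm:main}
The formula $[X_{13}:Y_{13}:Z_{13}]$ defines a rational map from $\CS$ to
$E$, with the following properties.
\begin{enumerate}
\item[\textup{(a)}] It has a unique extension to a morphism
$\alpha:\CS\to E$, and $\alpha$ is defined over $\QQ$.  Where $Z_{13}\ne0$,
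it is given by $x=X_{13}/Z_{13}$ and $y=Y_{13}/Z_{13}$, with $y^2=x^3-3888$.
\item[\textup{(b)}] $\alpha\circ\sigma=\sigma_E\circ\alpha$.
\item[\textup{(c)}] Up to an isomorphism $\Alb(\CS)\cong E$ and a
translation, $\alpha$ is the Albanese map.
\item[\textup{(d)}] The three forms have a common zero on $\CS$.
\end{enumerate}
\end{theorem}

For $j=7,8,9$ the coordinate point $[U_j]$ lies on $\CS$.  Setting $U_j=1$
and expanding in local coordinates $u,v$ at this point gives a ring
homomorphism
\[
 \tau_j:\QQ[U_0,\ldots,U_9]\longrightarrow\QQ[u,v]/(u,v)^{157},
\]
described explicitly in Section~\ref{sec:expansions}.  We prove the
following.

\begin{theorem}[Three-point criterion]\label{thm:criterion}
Let $A,B,C$ be forms of degree $13$ over $\QQ$ with characters $2,0,0$.
All the assertions of Theorem~\ref{thm:main} hold for $A,B,C$ in place of
$X_{13},Y_{13},Z_{13}$ if and only if
\begin{enumerate}
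\item[\textup{(T1)}] $\tau_j(A)\ne0$ for at least one $j$, and
\item[\textup{(T2)}]
$\tau_j(B)^2\,\tau_j(C)=\tau_j(A)^3-3888\,\tau_j(C)^3$ for $j=7,8,9$.
\end{enumerate}
\end{theorem}

{\it What is and is not proved here.}
The proof of Theorem~\ref{thm:criterion} is complete.  It uses none of the
lemmas of \cite{Sz} and no new computation.  To deduce
Theorem~\ref{thm:main}, one substitutes $X_{13},Y_{13},Z_{13}$ into (T1)
and (T2).  \emph{I have not run this substitution.}  Szab\'o's theorem and
the ``only if'' half of the criterion imply that it succeeds, but that is
not an independent verification.  So this paper falls short of a complete
second proof by that one finite calculation.  Section~\ref{sec:existence}
proves a weaker form of Theorem~\ref{thm:main} that needs no calculation.

\subsection{Structure of the proof}

The difficulty lies in showing that the degree-$39$ form
$Y_{13}^2Z_{13}-X_{13}^3+3888Z_{13}^3$ vanishes on $\CS$.  The proof in
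\cite{Sz} starts from a Gr\"obner basis with $83$ elements.  A recursion
through about $25$ million monomials bounds the sizes and denominators of
the coefficients of the remainder, which is then computed modulo $68$
primes of $61$ bits.  A Hilbert polynomial argument shows that the basis
generates the whole ideal of the surface, and hence that the three forms
are nonzero on it.

We use instead one geometric fact: a form of degree $d$ that vanishes to
order greater than $4d$ at each of $[U_7],[U_8],[U_9]$ vanishes on all of
$\CS$ (Lemma~\ref{lem:vanishing}).  This follows in a few lines by
intersecting with three totally geodesic curves through these points.  The
identity can therefore be checked on truncated power series, which come from
seven equations at each point.  The degree-$39$ form is never expanded, and
no estimate on coefficients is needed.

Deciding an identity from finitely many coefficients of an expansion is the
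classical method of Hecke and Sturm \cite{Sturm} for modular forms.  The
closest analogues of Lemma~\ref{lem:vanishing} that I know are the bounds of
Takai \cite{Takai} and of Burgos Gil and Pacetti \cite{BP} for Hilbert
modular forms.  The curves we use come from \cite{CKY} and \cite{Keum}.  The
passage from the cubic identity to the Albanese map in
Section~\ref{sec:recognition} follows Szab\'o's plan, and the bound on the
covering degree is his.  We give shorter arguments for excluding degree two
and for finding a common zero.

\section{The surface and its three rational fixed points}\label{sec:model}

Let $K$ be the canonical class.  These are the known results that we use.

\begin{proposition}\label{prop:known}
The Cartwright--Steger surface has the following properties.
\begin{enumerate}
\item[\textup{(i)}] It is smooth and projective, with $K$ ample, $K^2=9$
and $\chi(\cO_{\CS})=1$ \cite{CS,CKY}.
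\item[\textup{(ii)}] $\Alb(\CS)$ is an elliptic curve on which $\sigma$
acts nontrivially.  A general Albanese fiber $F$ is connected of genus $19$
\cite[Main Theorem]{CKY}.
\item[\textup{(iii)}] $\sigma$ has nine fixed points.  At three of them,
$O_1,O_2,O_3$, its derivative is multiplication by a primitive cube root of
unity.  At the other six the eigenvalues are $\zeta$ and $\zeta^2$
\cite[Main Theorem]{CKY}.
\item[\textup{(iv)}] There are irreducible curves $E_1,E_2,E_3$ with
$K\cdot E_k=9$, whose sum is numerically equivalent to $3K$, and whose
multiplicities at the points $O_i$ are as follows \cite{CKY},
\cite[Sect.~1]{Keum}:
\[
\begin{array}{c|ccc}
 &O_1&O_2&O_3\\ \hline
 E_1&3&1&2\\
 E_2&2&1&3\\
 E_3&1&4&1
\end{array}
\]
\item[\textup{(v)}] The complete linear system of $H=2K$ embeds $\CS$ in
$\PP^9$.  The image is cut out as a scheme by one quadric and $84$ cubics
with rational coefficients \cite{BY}.
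\end{enumerate}
\end{proposition}

From the table we need only that every row and every column has sum $6$.
Since $F^2=0$, adjunction gives $K\cdot F=36$.  Also $K\cdot H=18$.

\subsection{Weights and fixed points}\label{sec:coordinates}

In the coordinates of Borisov and Yeung, $\sigma$ acts by
$U_i\mapsto\zeta^{w_i}U_i$, where
\[
 (w_0,\ldots,w_9)=(0,0,0,0,1,1,1,2,2,2)
\]
\cite[Rem.~5.3]{BY}.  A form has \emph{character} $c$ if all its monomials
have total weight $c$ modulo $3$.  No defining equation contains a pure
power of $U_7$, $U_8$ or $U_9$.  Thus the coordinate points
$[U_7],[U_8],[U_9]$ lie on $\CS$, as observed in \cite{AY2,Sz}, and they
are fixed by $\sigma$.

\begin{lemma}\label{lem:fixed}
The points $[U_7],[U_8],[U_9]$ are $O_1,O_2,O_3$ in some order, and at each
of them $d\sigma$ is multiplication by $\zeta^2$.
\end{lemma}

\begin{proof}
Regard the $U_i$ as a basis of $H^0(2K)$.  Then
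$\sigma^*U_i=\lambda\zeta^{w_i}U_i$ for a single constant $\lambda$, so the
trace of $\sigma^*$ is $\lambda(4+3\zeta+3\zeta^2)=\lambda$.  The higher
cohomology of $2K$ is zero by Kodaira vanishing.  The holomorphic Lefschetz
formula \cite{AB} therefore gives
\[
 \lambda=\sum_{\sigma(p)=p}\frac{(\det d\sigma_p)^2}{\det(1-d\sigma_p)}
 =6\cdot\frac13+3\cdot\Bigl(-\frac13\Bigr)=1.
\]
Here we used $\mu^4/(1-\mu)^2=-1/3$ for a primitive cube root of unity
$\mu$.  Evaluating $\sigma^*U_j=\zeta^2U_j$ at $p=[U_j]$, where $U_j$ does
not vanish, gives $(\det d\sigma_p)^2=\zeta^2$.  So $p$ is not one of the
six points with determinant $1$.  Hence $d\sigma_p$ is a scalar $\mu$, and
$\mu=\mu^4=\zeta^2$.
\end{proof}

\subsection{The local expansions}\label{sec:expansions}

Fix $j\in\{7,8,9\}$.  The nine functions $x_i=U_i/U_j$, $i\ne j$, are affine
coordinates centered at $[U_j]$, and $x_i\circ\sigma=\zeta^{w_i-2}x_i$.  By
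Lemma~\ref{lem:fixed}, only $x_4,x_5,x_6$ can have nonzero differential on
the tangent plane of $\CS$ at this point.  Two of them are therefore local
coordinates on $\CS$.  Call these $u,v$, and let $z$ be the vector of the
other seven.

By the Jacobian criterion, there are seven defining equations
$f=(f_1,\ldots,f_7)$ for which the rational $7\times7$ matrix
$J=(\partial f/\partial z)(0)$ is invertible.  Suitable $u,v,f$ can be read
off from the linear terms of the equations in this chart, and any choice
will do.  Near $[U_j]$ the surface is the graph of a power series $z(u,v)$.
With $\mm=(u,v)$, its Taylor polynomials $z_n$ are given by
\begin{equation}\label{eq:recursion}
 z_0=0,\qquad z_{n+1}=z_n-J^{-1}f(u,v,z_n)\bmod\mm^{n+2}.
\end{equation}
Indeed, if $\delta=z_n-z(u,v)$ has entries in $\mm^{n+1}$, then
$f(u,v,z_n)\equiv J\delta$ modulo $\mm^{n+2}$.  In particular, all the
coefficients are rational.

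We define $\tau_j$ by substituting $1$ for $U_j$, and $u$, $v$ and the
entries of $z_{156}$ for the other nine variables.  For a form $G$, the
equation $\tau_j(G)=0$ then says exactly that $G|_{\CS}$ vanishes to order
at least $157$ at $[U_j]$.

\section{From the cubic identity to the Albanese map}\label{sec:recognition}

\begin{proposition}\label{prop:recognition}
Let $A,B,C$ be forms of degree $13$ over $\QQ$ with characters $2,0,0$.
Suppose that $A$ is not identically zero on $\CS$, and that
\begin{equation}\label{eq:cubic}
 B^2C=A^3-3888C^3\quad\text{on }\CS.
\end{equation}
Then all the assertions of Theorem~\ref{thm:main} hold for $A,B,C$.
\end{proposition}

\begin{proof}
\textbf{Extension and symmetry.}
By \eqref{eq:cubic}, $C$ is not identically zero on $\CS$, and $[A:B:C]$ is
a rational map to $E$ over $\QQ$.  Every rational map from a nonsingular
variety to an abelian variety is a morphism \cite[Thm.~3.1]{Milne}.  This
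gives $\alpha$ and proves (a).  The characters give (b) where $C\ne0$, and
so everywhere.  The nonzero function $A/C$ is multiplied by $\zeta^2$ under
$\sigma$, so $\alpha$ is not constant.

\medskip
\noindent\textbf{The covering degree.}
Work over $\CC$, and let $a:\CS\to\Alb(\CS)$ be the Albanese map with
$a(O_1)=0$.  Then $\alpha=h\circ a$, where $h$ is an isogeny of some degree
$n$ followed by a translation.  The function $y$ on $E$ has polar divisor
$3O$.  Hence $B/C=y\circ\alpha$ has polar divisor $3\alpha^*O$, which is
numerically $3nF$.  This divisor is contained in the zero divisor of $C$.
Intersecting with the ample class $K$, we find
\[
 108n\le 13\,K\cdot H=234,\qquad\text{so}\quad n\le2.
\]

Let $\rho$ be the automorphism of $\Alb(\CS)$ induced by $\sigma$.  It
fixes $0$ and has order three, so $1+\rho+\rho^2=0$.  By (b) we have
$h\circ\rho=\sigma_E\circ h$, so $\rho$ preserves the subgroup
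$h^{-1}(h(0))$ of order $n$.  If $n=2$, its nonzero element $\eta$ is fixed
by $\rho$.  Then $3\eta=(1+\rho+\rho^2)\eta=0$, which is impossible for an
element of order two.  Thus $n=1$, proving (c).

\medskip
\noindent\textbf{A common zero.}
The monomial $U_9^{13}$ has character $2$, so it occurs in neither $B$ nor
$C$.  Both forms therefore vanish at $[U_9]\in\CS$, and by \eqref{eq:cubic}
so does $A$.  This proves (d).
\end{proof}

\section{Deducing the cubic identity from three expansions}\label{sec:identity}

\subsection{Bounding the order of vanishing}

\begin{lemma}\label{lem:vanishing}
If a form of degree $d$ is not identically zero on $\CS$, then the orders
of vanishing of its restriction at $[U_7],[U_8],[U_9]$ have sum at most
$12d$.  In particular, one of the three orders is at most $4d$.
\end{lemma}

\begin{proof}
For an effective divisor $D$ put $m(D)=\sum_{i=1}^3\mult_{O_i}D$.  We claim
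that
\begin{equation}\label{eq:multiplicity}
 m(D)\le\tfrac23\,K\cdot D.
\end{equation}
Both sides are additive, so we may take $D$ to be an irreducible curve.  If
$D$ is one of the $E_k$, both sides equal $6$.  Otherwise $D$ has no
component in common with $\Gamma=E_1+E_2+E_3$, which has multiplicity $6$
at each $O_i$.  A local intersection number is at least the product of the
two multiplicities, so
\[
 6\,m(D)\le\Gamma\cdot D=3\,K\cdot D\le4\,K\cdot D.
\]
This proves \eqref{eq:multiplicity}.  The zero divisor of a form of degree
$d$ has $K\cdot D=18d$, and Lemma~\ref{lem:fixed} identifies the three
points.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Assume (T1) and (T2), and put $\Phi=B^2C-A^3+3888C^3$.  Each $\tau_j$ is a
ring homomorphism, so $\tau_j(\Phi)=0$.  Thus $\Phi|_{\CS}$ vanishes to
order at least $157$ at all three points.  Since $157>4\cdot39$,
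Lemma~\ref{lem:vanishing} shows that $\Phi$ vanishes on $\CS$.  By (T1),
$A$ does not.  Proposition~\ref{prop:recognition} now gives all the
assertions.

Conversely, suppose the assertions hold.  The map takes values in $E$, so
$\Phi$ vanishes on $\CS$, and (T2) follows.  The map is onto $E$, so $A$ is
not identically zero.  By Lemma~\ref{lem:vanishing}, it has order at most
$52$ at one of the three points.  This gives (T1).
\end{proof}

\begin{remark}[The remaining calculation]\label{rem:calculation}
Theorem~\ref{thm:main} is now equivalent to the success of the following
procedure, which uses only exact rational arithmetic.
\begin{enumerate}
\item For $j=7,8,9$, compute $z_{156}$ from \eqref{eq:recursion}.
\item Substitute it into $X_{13},Y_{13},Z_{13}$, discarding terms of degree
greater than $156$.
\item Check (T1) and (T2).
\end{enumerate}

The symmetry makes the series sparse.  Since $\sigma$ multiplies both $u$
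and $v$ by $\zeta^2$, the expansion of a form of degree $d$ and character
$c$ has terms only in degrees congruent to $2c-d$ modulo $3$.  So (T2)
compares $\sum_{k=0}^{52}(3k+1)=4187$ coefficients at each point.

One can also work in a single variable.  A binary form of degree at most
$156$ is zero if it vanishes on the lines $v=tu$ for $t=0,1,\ldots,156$.
We may therefore put $v=tu$ from the start, in \eqref{eq:recursion}.  The
procedure then splits into $3\cdot157$ independent substitutions in
$\QQ[u]/(u^{157})$, and the expansion of each coordinate and of each of the
three forms has at most $53$ terms.
\end{remark}

\section{What can be proved without the coefficients}\label{sec:existence}

Every proof of Theorem~\ref{thm:main} must do some arithmetic with the
listed coefficients.  Indeed, two triples that differ in exactly one
coefficient of $A$ cannot both satisfy \eqref{eq:cubic}: cubing is injective
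on the function field $\QQ(\CS)$, and no monomial vanishes on $\CS$.  The
existence of a formula in degree $13$, however, follows from Riemann--Roch.
This section is not used above.

\begin{proposition}\label{prop:existence}
There are an integer $k\ne0$ and sections $A,B,C$ of $13H$, defined over
$\QQ$ and of characters $2,0,0$, such that $[A:B:C]$ extends to the Albanese
map of $\CS$, with target $Y^2Z=X^3+kZ^3$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:fixed} the point $O_1$ is rational, so the Albanese map
$a$ with $a(O_1)=0$ is defined over $\QQ$.  Its target has the automorphism
$\rho$ of order three, and hence an equation $y^2=x^3+k$ with $k$ a nonzero
integer.  The invariant fiber $F_1=a^*(0)$ is smooth \cite{KY,Rito}.  Thus
$da\ne0$ at $O_1$, and $d\rho=\zeta^2$ by Lemma~\ref{lem:fixed}.  It follows
that $x\circ\rho=\zeta^2x$ and $y\circ\rho=y$.

The divisor $D=13H-3F_1$ has $D^2=468$ and $K\cdot D=126$.  Riemann--Roch
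gives $\chi(D)=172$, and $H^2(D)=0$ because $K\cdot(K-D)<0$.  Let $\sigma$
act on $\cO(D)$ as a subsheaf of $\cO(26K)$.  The holomorphic Lefschetz
numbers of $\sigma$ and $\sigma^2$ are each a sum of nine terms of absolute
value $1/3$.  Averaging over the group gives
\[
 \dim H^0(D)^\sigma\ge\tfrac13(172-3-3)>0.
\]
This space is defined over $\QQ$, since the group $\langle\sigma\rangle$ is
Galois stable.  So there is a nonzero invariant section $C$ of $13H$ over
$\QQ$ that vanishes at least three times along $F_1$.  The sections
$A=(x\circ a)\,C$ and $B=(y\circ a)\,C$ have no poles, and $A,B,C$ have the
required properties.
\end{proof}

This argument does not determine $k$ or write the sections as polynomials.
For the value $k=-3888$ and Szab\'o's particular forms, one needs the
calculation of Remark~\ref{rem:calculation} or that of \cite{Sz}.

\end{document}
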